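\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cc}{c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\wY}{\widetilde{Y}}

\title{Locally Constant Fibrations \& Common Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

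\begin{document}

\begin{abstract}
\noindent
M\"uller proved that a projective locally constant fibration over a $K$-trivial variety has nef anti-canonical bundle as soon as its fibre does. We give a short proof which needs neither semistability nor non-abelian Hodge theory. The fundamental group of the base is virtually abelian, and the degree on any given curve is bounded below by means of a common eigenvector of commuting matrices. The argument also covers klt pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties of non-negative curvature tend to decompose into a $K$-trivial part and a rationally connected part. For a smooth projective variety with nef anti-canonical bundle this was established by Cao and H\"oring \cite{CH}: a finite \'etale cover of it is a locally constant fibration with $K$-trivial base and rationally connected fibre. Matsumura and Wang \cite{MW} extended the result to klt pairs.

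M\"uller asked which such fibrations actually occur, and showed that all projective ones do. The purpose of this note is to give a simpler proof of his theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{Mul}}]\label{thm:main}
Let $Y$ and $F$ be smooth projective varieties. Suppose that $\cc_1(Y)=0$, that $F$ is rationally connected and that $-K_F$ is nef. Given a homomorphism $\rho\colon\pi_1(Y)\to\Aut(F)$, let
\[
X:=(\wY\times F)/\pi_1(Y)
\]
be the quotient by the diagonal action, $\wY$ being the universal cover of $Y$.
\begin{itemize}
\item[(1)] $X$ is projective if and only if $\pi_1(Y)$ has finite image in the group $\Aut(F)/\Aut^0(F)$.
\item[(2)] If $X$ is projective, then $-K_X$ is nef.
\end{itemize}
\end{Theorem}

The substance lies in (2), since the monodromy need not preserve a metric on $F$. The proof in \cite{Mul}, the only one we know of, first shows that flat vector bundles on $Y$ are numerically flat. This combines the semistability of the tangent bundle \cite{Gue}, the Mehta--Ramanathan theorem, the semistability of tensor products, an argument of Biswas on Harder--Narasimhan filtrations \cite{Bis}, and the non-abelian Hodge correspondence \cite{Sim,GKPT} together with \cite{DPS}. The result is then applied to direct image sheaves.

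We test nefness directly on a curve in $X$. Our one deep input is the classical fact that $\pi_1(Y)$ is virtually abelian. The rest is the following statement, whose proof is a paragraph of linear algebra and a limit.

\begin{Proposition}[cf.\ Proposition \ref{prop:key}]\label{prop:intro}
Let $Y$ and $F$ be normal projective varieties such that $\pi_1(Y)$ is virtually abelian and acts on $F$. Suppose that $F$ carries a linearised ample line bundle. Then every linearised nef line bundle on $F$ induces a nef line bundle on $(\wY\times F)/\pi_1(Y)$.
\end{Proposition}

In particular, when $Y$ is an abelian variety the whole proof of Theorem \ref{thm:main} is elementary.

Let us say what is borrowed. The use of commutativity to find flat line subbundles of flat bundles on tori goes back to Matsushima and Morimoto \cite{Mat,Mor}. The closest precedent for our argument is the work of Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie \cite[Section 6]{LMPTX}. They use the virtual commutativity of the monodromy to deduce the numerical effectivity of $-K_X$ from the existence of pluri-anti-canonical sections on $F$. Commutativity is also exploited in \cite[Section 2]{Mul2}, where nefness is nevertheless quoted from \cite{Mul}. The point added here is to take the eigenvector \emph{after} restricting sections to the preimage of a curve. It then cannot vanish identically along that curve, and one obtains nefness rather than effectivity. The perturbation by an ample bundle is as in \cite{Mul}, which follows \cite{EIM}. Our proof of (1) is a condensed form of the elementary one in \cite[Section 3]{Mul}.

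The note is organised as follows. Section \ref{sec:prelim} fixes notation and Section \ref{sec:proj} deals with projectivity. The proof of Theorem \ref{thm:main} is completed in Subsection \ref{sec:smooth}. Subsection \ref{sec:klt}, which is not needed for it, treats the version for klt pairs \cite[Theorem 5.1]{Mul}. There we also supply a step that is missing in \cite{Mul} when $\Pic^0(F)\neq0$.

All varieties are irreducible and defined over $\C$. Numbered references to \cite{Mul} are to the arXiv version.

\section{Preliminary Results}\label{sec:prelim}

\subsection{The Fundamental Group of the Base}

A group is \emph{virtually abelian} if it has an abelian subgroup of finite index. The next statement is the consequence of the theorems of Yau \cite{Yau} and Cheeger--Gromoll \cite{CG} that is recorded in the Beauville--Bogomolov decomposition \cite{Bea}.

\begin{Theorem}\label{thm:pi1}
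The fundamental group of a compact K\"ahler manifold with vanishing real first Chern class is virtually abelian.
\end{Theorem}

\subsection{Line Bundles Induced from the Fibre}\label{sec:induced}

From now on $Y$ and $F$ are normal projective varieties, $\Gamma:=\pi_1(Y)$, and $\rho\colon\Gamma\to\Aut(F)$ is a homomorphism. We write
\[
q\colon\wY\times F\to X:=(\wY\times F)/\Gamma
\]
for the quotient map and $f\colon X\to Y$ for the projection. Every $y\in\wY$ gives an embedding $i_y\colon F\to X$, $x\mapsto q(y,x)$, and
\begin{equation}\label{eq:iy}
i_{\gamma y}\circ\rho(\gamma)=i_y\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

A line bundle $\sL$ on $F$ is \emph{invariant} if $\rho(\gamma)^*\sL\cong\sL$ for all $\gamma$. It is \emph{linearised} if we are given a lift of the $\Gamma$-action to its total space which is linear on fibres. In the latter case
\[
\sL_X:=(\wY\times\sL)/\Gamma
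\]
is a line bundle on $X$. We use four immediate properties of this construction.

\begin{itemize}
\item[(a)] It commutes with tensor products. The sections of $\sL_X$ over a subvariety $C\subseteq X$ are the $\Gamma$-invariant sections of $pr_F^*\sL$ over $q^{-1}(C)$.
\item[(b)] For a character $\chi\colon\Gamma\to\C^\times$, let $\cO(\chi)$ be the trivial bundle $F\times\C$ with the action $\gamma(x,t)=(\rho(\gamma)x,\chi(\gamma)t)$. Then $\cO(\chi)_X$ has locally constant transition functions, so it has degree zero on every compact curve.
\item[(c)] If $Y$ and $F$ are smooth, then $\cO_F(-K_F)=\det\mathcal{T}_F$ is linearised by the differentials of the maps $\rho(\gamma)$. It induces $\det\mathcal{T}_{X/Y}=\cO_X(-K_X+f^*K_Y)$.
\item[(d)] Replacing $\Gamma$ by a subgroup of finite index replaces $Y$ and $X$ by finite \'etale covers, and $\sL_X$ by its pull-back. If $X$ is projective, this does not affect whether $\sL_X$ is nef.
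\end{itemize}

\section{Projectivity of the Total Space}\label{sec:proj}

Both conditions in Theorem \ref{thm:main}(1) turn out to be equivalent to the existence of an invariant ample line bundle on $F$.

\begin{Lemma}\label{lem:from}
Suppose that $F$ has an invariant ample line bundle $\sA$. Then the image of $\Gamma$ in $\Aut(F)/\Aut^0(F)$ is finite, some positive power of $\sA$ can be linearised, and $X$ is projective.
\end{Lemma}

\begin{proof}
We may assume that $\sA$ is very ample. Embed $F\subseteq\mP^N$ by its complete linear system. As $\sA$ is invariant, each $\rho(\gamma)$ extends uniquely to a projective transformation. Thus $\rho$ factors through
\[
G:=\{g\in\PGL_{N+1}(\C)\mid g(F)=F\}.
\]
This is an algebraic group, so it has finitely many components, which gives the first claim. The bundle $\det\mathcal{T}_{\mP^N}=\cO_{\mP^N}(N+1)$ is linearised for all of $\PGL_{N+1}(\C)$, so its restriction $\sA^{\otimes(N+1)}$ is linearised for $\Gamma$.

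Finally, put $V:=\rH^0(F,\sA^{\otimes(N+1)})$. The embedding $F\subseteq\mP(V)$ is equivariant. Hence $X$ is a closed analytic subspace of the projectivisation of the vector bundle $(\wY\times V)/\Gamma$ on $Y$, and is projective by GAGA.
\end{proof}

\begin{Lemma}\label{lem:to}
Let $\rH^1(F,\cO_F)=0$. If $X$ is projective, or if the image of $\Gamma$ in $\Aut(F)/\Aut^0(F)$ is finite, then $F$ has an invariant ample line bundle.
\end{Lemma}

\begin{proof}
By the exponential sequence, $\cc_1\colon\Pic(F)\to\rH^2(F,\Z)$ is injective. So the pull-backs of a line bundle along two homotopic holomorphic maps with source $F$ are isomorphic.

Suppose that $\sH$ is an ample line bundle on $X$. The maps $i_y$ are all homotopic, because $\wY$ is connected. By \eqref{eq:iy},
\[
\rho(\gamma)^*i_y^*\sH\cong\rho(\gamma)^*i_{\gamma y}^*\sH=i_y^*\sH,
\]
so the ample line bundle $i_y^*\sH$ is invariant.

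Suppose instead that the image is finite. Elements of $\Aut^0(F)$ are homotopic to the identity and thus act trivially on $\Pic(F)$. Hence any ample line bundle has a finite $\Gamma$-orbit in $\Pic(F)$. The tensor product of the members of this orbit is ample and invariant.
\end{proof}

\section{Commuting Monodromy and Nefness}

\subsection{Varieties with Nef Anti-Canonical Bundle}\label{sec:smooth}

The following is Proposition \ref{prop:intro}, with the hypothesis on $\Gamma$ slightly weakened for later use.

\begin{Proposition}\label{prop:key}
Suppose that every finite-dimensional complex representation of $\Gamma$ has virtually abelian image, and that $F$ has a linearised ample line bundle $\sA$. If $\sL$ is a linearised nef line bundle on $F$, then $\sL_X$ is nef.
\end{Proposition}

\begin{proof}
Note that $X$ is projective by Lemma \ref{lem:from}. Assume first that $\sL$ is ample. After passing to a power, $\sL$ is globally generated. By (d), we may also assume that $\Gamma$ acts on $\rH^0(F,\sL)$ by commuting operators. Let $C\subseteq X$ be an irreducible curve and consider the image $W$ of the $\Gamma$-equivariant map
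\[
\rH^0(F,\sL)\longrightarrow\rH^0\big(q^{-1}(C),\,pr_F^*\sL\big).
\]
The space $W$ is finite-dimensional, and it is non-zero because $\sL$ is globally generated. The commuting operators $\gamma\in\Gamma$ therefore have a common eigenvector $0\neq s\in W$, say $\gamma\cdot s=\chi(\gamma)s$ for a character $\chi$. This says that $s$ is invariant as a section of $pr_F^*(\sL\otimes\cO(\chi^{-1}))$. By (a), it descends to a non-zero section of $\sL_X\otimes\cO(\chi^{-1})_X$ over $C$. Using (b), we get
\[
\sL_X\cdot C=\big(\sL_X\otimes\cO(\chi^{-1})_X\big)\cdot C\geq0.
\]

If $\sL$ is only nef, then $\sL^{\otimes m}\otimes\sA$ is ample and linearised for every $m\geq1$. By the first case, $m\,(\sL_X\cdot C)+\sA_X\cdot C\geq0$ for every curve $C\subseteq X$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A smooth rationally connected projective variety has no non-zero holomorphic $1$-forms, so $\rH^1(F,\cO_F)=0$. Assertion (1) now follows from Lemmas \ref{lem:from} and \ref{lem:to}.

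If $X$ is projective, the same lemmas provide a linearised ample line bundle on $F$. By Theorem \ref{thm:pi1}, Proposition \ref{prop:key} applies to $\sL=\cO_F(-K_F)$. In view of (c), it shows that $-K_X+f^*K_Y$ is nef. Since $K_Y\equiv0$, this is assertion (2).
\end{proof}

\subsection{Pairs with Klt Singularities}\label{sec:klt}

For a $\Q$-divisor $\Delta_F$ on $F$, let $\Aut(F,\Delta_F)$ be the group of automorphisms preserving it. If $\rho$ takes values in this group, then $pr_F^*\Delta_F$ descends to a $\Q$-divisor $\Delta$ on $X$.

\begin{Theorem}[{\cite[Theorem 5.1]{Mul}}]\label{thm:klt}
Suppose that $Y$ is klt with $K_Y\equiv0$, that $(F,\Delta_F)$ is klt with $-(K_F+\Delta_F)$ nef, and that $\rho(\Gamma)\subseteq\Aut(F,\Delta_F)$. Then $(X,\Delta)$ is klt, and if $X$ is projective then $-(K_X+\Delta)$ is nef.
\end{Theorem}

The role of Theorem \ref{thm:pi1} is now played by the following result.

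\begin{Theorem}[{\cite[Section 6]{LMPTX}}]\label{thm:pi1klt}
If $Y$ is a projective klt variety with $K_Y\equiv0$, then every finite-dimensional complex representation of $\pi_1(Y)$ has virtually abelian image.
\end{Theorem}

For rationally connected $F$ nothing else changes. But Theorem \ref{thm:klt} allows $\rH^1(F,\cO_F)\neq0$, and then Lemma \ref{lem:to} fails.

\begin{Example}
Take elliptic curves $Y=\C/\Lambda$ and $F=\C/\Lambda'$ such that $\Lambda$ has infinite image in $F$, and let $\Lambda$ act on $F$ by translations. The map $(y,x)\mapsto(y,x-y)$ induces $X\cong Y\times F$, so $X$ is projective. However, an ample line bundle on $F$ is preserved by only finitely many translations, so none is invariant.

Thus the implication $(1)\Rightarrow(2)$ of \cite[Lemma 3.4]{Mul}, which enters the proof of \cite[Theorem 5.1]{Mul}, requires a hypothesis such as $\Pic^0(F)=0$. This has no bearing on Theorem \ref{thm:main}.
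\end{Example}

The remedy, as in the example, is to change the trivialisation over $\wY$. We use three standard facts. First, the automorphisms of $F$ fixing an ample numerical class form an algebraic group \cite[Theorem 2.10]{Bri}. Second, $\Pic^0(F)$ is an abelian variety, as $F$ is normal. Third, a connected complex algebraic group modulo its centre is linear, via the adjoint representation.

\begin{Lemma}\label{lem:untwist}
Suppose that $X$ is projective and $\rho(\Gamma)\subseteq\Aut(F,\Delta_F)$. After passing to a subgroup of finite index in $\Gamma$, there is a homomorphism $\rho'\colon\Gamma\to\Aut(F,\Delta_F)$ which defines a pair isomorphic to $(X,\Delta)$ over $Y$, and for which $F$ has an invariant ample line bundle.
\end{Lemma}

\begin{proof}
We write $\Pic(F)$ additively. Let $\sH$ be ample on $X$ and consider the holomorphic map $h\colon\wY\to\Pic(F)$, $y\mapsto i_y^*\sH$. Fix one of its values $\sA$, so that $h(\wY)\subseteq\sA+\Pic^0(F)$. By \eqref{eq:iy} we have $\rho(\gamma)^*h(\gamma y)=h(y)$. In particular $\Gamma$ fixes the numerical class of $\sA$. Passing to finite index, we may thus assume that $\rho(\Gamma)$ lies in the connected algebraic group $G:=\Aut^0(F,\Delta_F)$.

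Being connected, $G$ acts trivially on the abelian variety $\Pic^0(F)$. Therefore $\varphi(g):=g^*\sA-\sA$ defines a homomorphism $\varphi\colon G\to\Pic^0(F)$, and
\begin{equation}\label{eq:h}
h(\gamma y)-h(y)=-\varphi(\rho(\gamma)).
\end{equation}
Let $B:=\varphi(G)$ and let $Z$ be the centre of $G$. The abelian variety $B/\varphi(Z)$ is a quotient of the linear group $G/Z$, so it is trivial. Hence there is a subspace $V\subseteq\Lie(Z)$ which $d\varphi$ maps isomorphically onto $\Lie(B)$. Poincar\'e's reducibility theorem gives a homomorphism $p\colon\Pic^0(F)\to B$ whose restriction to $B$ is multiplication by some $n\geq1$.

The homomorphism $e:=n\varphi\circ\exp\colon V\to B$ is a covering map. So $y\mapsto p(h(y)-\sA)$ lifts to a holomorphic map $v\colon\wY\to V$. Applying $p$ to \eqref{eq:h} gives
\begin{equation}\label{eq:v}
e\big(v(\gamma y)-v(y)\big)=-n\varphi(\rho(\gamma)).
\end{equation}
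As $\ker e$ is discrete, $c(\gamma):=v(\gamma y)-v(y)$ is independent of $y$, and hence $c\colon\Gamma\to V$ is a homomorphism. Since $\exp(V)$ is central in $G$,
\[
\rho'(\gamma):=\exp(c(\gamma))\,\rho(\gamma)
\]
is a homomorphism as well. By \eqref{eq:v} we have $n\varphi\circ\rho'=0$, which means that the ample class $n\sA\in\Pic(F)$ is invariant under $\rho'$. Finally, the automorphism $(y,x)\mapsto(y,\exp(v(y))\,x)$ of $\wY\times F$ preserves $pr_F^*\Delta_F$ and carries the action defined by $\rho$ to the one defined by $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
Analytically locally, $(X,\Delta)$ is a product of two klt pairs, so it is klt. Let $X$ be projective. The hypotheses and the nefness assertion are unaffected by finite \'etale covers of $Y$. By Lemmas \ref{lem:untwist} and \ref{lem:from}, we may therefore assume that $F$ has a linearised ample line bundle.

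Choose $r\geq1$ such that $r\Delta_F$ is integral and $rK_Y$ and $r(K_F+\Delta_F)$ are Cartier. The nef line bundle $\sL:=\cO_F(-r(K_F+\Delta_F))$ is naturally linearised, and
\[
\sL_X\cong\cO_X\big({-r}(K_X+\Delta)+rf^*K_Y\big).
\]
Indeed, both sides are reflexive and they agree on the smooth locus of $X$ as in (c). By Theorem \ref{thm:pi1klt} and Proposition \ref{prop:key}, $\sL_X$ is nef. As $K_Y\equiv0$, so is $-(K_X+\Delta)$.
\end{proof}

\end{document}
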